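\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\softmax}{softmax}

\title[Mean-field Glauber dynamics by one-step contraction]{Rapid mixing of mean-field Glauber dynamics from a one-step contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kovchegov and Otto proved that the Glauber dynamics of a large class of mean-field Gibbs ensembles mixes in $O(n\log n)$ steps, using aggregate path coupling and large deviations. We give a short, self-contained proof that uses neither. Multiply the Hamming distance between two configurations by a small negative power of the equilibrium probabilities of their spin proportions. The product contracts in a single step of the standard coupling, from every pair of configurations. No paths, burn-in or concentration estimates are needed. The proof works under weaker hypotheses and gives an explicit leading constant.
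\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The model}
Fix $q\ge2$. Let $e_1,\dots,e_q$ be the standard basis of $\R^q$, let $\cP$ be the simplex of probability vectors, and let $\|\cdot\|$ be the $\ell^1$ norm. For a $q\times q$ matrix $A$, put
\[
\|A\|=\max\Big\{\|Av\| : \|v\|=1,\ \sum_k v_k=0\Big\}.
\]
A configuration $\sigma\in\{1,\dots,q\}^n$ has spin proportions $L(\sigma)=\frac1n\sum_i e_{\sigma_i}\in\cP$. A function $F:\R^q\to\R$ defines the Gibbs measure
\[
\pi(\sigma)=Z^{-1}e^{nF(L(\sigma))}.
\]
In the notation of \cite{KO}, $F=-\beta H$. As in the formulas for the dynamics there, the reference law of a spin is uniform. Any other positive reference law just adds a linear term to $F$.

The Glauber dynamics $P$ picks a uniformly random site and resamples its spin from $\pi$, conditionally on the other spins. Its mixing time $\tmix(\epsilon)$ is the least $t$ with $\max_\sigma\|P^t(\sigma,\cdot)-\pi\|_{\TV}\le\epsilon$. The \emph{mean-field map} is
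\[
g(z)=\softmax(\nabla F(z)),\qquad\text{where}\quad \softmax(x)_k=\frac{e^{x_k}}{\sum_l e^{x_l}}.
\]

\subsection*{Known results}
The following is the main theorem of Kovchegov and Otto. It is Theorem 9.2 in the arXiv version of \cite{KO}, and (a) and (b) are Conditions 8.4 and 8.5 there.

\begin{theorem}[Kovchegov--Otto]\label{thm:KO}
Let $F=-\beta H$, where $\beta>0$ and $H(z)=\sum_kH_k(z_k)$ is concave and $C^3$ on $\R^q$. Suppose that $\sum_k z_k\log z_k-F(z)$ has a unique minimizer $z_\beta$ on $\cP$, and that the following hold.
\begin{enumerate}
\item[(a)] For some $\delta\in(0,1)$ and all small $\eta>0$, every $z\in\cP\setminus\{z_\beta\}$ is joined to $z_\beta$ by a smooth curve $\gamma_z$ in $\cP$, monotone in each coordinate, such that
\begin{equation}\label{eq:curve}
\sum_k\int_{\gamma_z}\big|\langle\nabla g_k(y),dy\rangle\big|\le(1-\delta/2)\|z-z_\beta\|.
\end{equation}
Moreover, if $\|z-z_\beta\|\ge\eta$, the left side has a Riemann sum, with step lengths in $[\eta,2\eta)$, that is at most $(1-\delta/3)\|z-z_\beta\|$.
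\item[(b)] $\displaystyle\limsup_{\cP\ni z\to z_\beta}\frac{\|g(z)-g(z_\beta)\|}{\|z-z_\beta\|}<1$.
\end{enumerate}
Then $\tmix(\epsilon)=O(n\log n)$ for every fixed $\epsilon\in(0,1)$.
\end{theorem}

The difficulty is that the Hamming distance between two coupled copies of the dynamics can grow in expectation. The proof in \cite{KO} extends a method of \cite{KOT}, and is presented again in \cite{KObook}. It discretizes the curves $\gamma_z$, lifts them to monotone paths of configurations, and adds up coupling estimates along these paths. It then perturbs the paths to allow an endpoint near $z_\beta$, and treats pairs that are both near $z_\beta$ separately. This gives contraction while one copy is near equilibrium. A large deviation principle keeps a stationary copy there for long enough.

Sharper conclusions are known by longer arguments. Cutoff was proved for the Curie--Weiss model by Levin, Luczak and Peres \cite{LLP}, and for the Curie--Weiss--Potts model by Cuff et al.\ \cite{CDLLPS}. Barbour, Brightwell and Luczak \cite{BBL} prove cutoff for density dependent jump processes attracted to a stable fixed point. Jonasson \cite{J} recently proved cutoff for a general class of mean-field chains with a unique attracting point and a global Lyapunov function, and transferred it to the full spin dynamics under a spectral condition. His proof uses a burn-in, confinement and censoring, a variance bound, tracking of the mean, and a coalescence estimate. He and Lok \cite{HL} prove rapid mixing for the Potts dynamics restricted to a neighbourhood of an equilibrium. Each of these arguments has to show that the chain stays in a good region with high probability.

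\subsection*{What is new}
We replace the Hamming distance by an explicit comparable quantity that contracts everywhere, so that no good region is needed. Let $d(\sigma,\tau)$ be the number of sites at which $\sigma$ and $\tau$ differ. Let $\mu(z)=\pi\{\sigma:L(\sigma)=z\}$ be the equilibrium law of the proportions. For a constant $K>0$, put
\[
\Phi(\sigma,\tau)=d(\sigma,\tau)\,\big[\mu(L(\sigma))\,\mu(L(\tau))\big]^{-K/n}.
\]
We use the standard \emph{greedy coupling} $(\sigma,\tau)\mapsto(\sigma',\tau')$. Both copies update the same uniformly chosen site, and the new spins differ with probability equal to the total variation distance between their laws.

\begin{theorem}\label{thm:main}
Let $F\in C^2(\R^q)$. Suppose that $g$ has a unique fixed point $z_*$ in $\cP$, and that $\lambda:=\|Dg(z_*)\|<1$. For every $\alpha\in(0,1-\lambda)$ there are constants $K,C,n_0$ such that, for all $n\ge n_0$,
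\begin{equation}\label{eq:contract}
\E\,\Phi(\sigma',\tau')\le\Big(1-\frac\alpha n\Big)\Phi(\sigma,\tau)\qquad\text{for all }\sigma,\tau,
\end{equation}
and
\begin{equation}\label{eq:tv}
\max_\sigma\|P^t(\sigma,\cdot)-\pi\|_{\TV}\le Cn\,e^{-\alpha t/n}\qquad\text{for all }t\ge0.
\end{equation}
In particular, $\tmix(\epsilon)\le(1+o(1))\,\dfrac{n\log n}{1-\lambda}$ for every fixed $\epsilon\in(0,1)$.
\end{theorem}

Section~\ref{sec:proof} contains the whole proof, which uses only calculus and the coupling inequality. Section~\ref{sec:KO} deduces Theorem~\ref{thm:KO} in a few lines. Condition (a) is used only to exclude a second fixed point, and concavity, separability and the third derivative of $H$ are not used at all.

The contribution is the contraction \eqref{eq:contract} and the short proof it gives. We do not claim as new the principle that a unique stable fixed point yields rapid mixing (compare \cite{J}), and we do not prove cutoff.

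The ingredients have precedents. The Hamming estimate in Step 1 is standard; see \cite{CDLLPS,KO}. Weighting a distance by a Lyapunov function is an idea we take from Hairer and Mattingly \cite{HM} and Hairer, Mattingly and Scheutzow \cite{HMS}. Roberts and Tweedie \cite{RT} used negative powers of a stationary density as Lyapunov functions. The free energy, which is the limit of $-\frac1n\log\mu$ up to a constant, is a known Lyapunov function for deterministic mean-field limits \cite{BDFR}. None of the results of these papers is used below.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The idea is that the Hamming distance can grow on average only when one of the two copies is away from $z_*$. Such a copy drifts towards more probable proportions, and for large $K$ the resulting fall in the weight pays for the growth in distance.

All $o(\cdot)$ and $O(\cdot)$ terms refer to $n\to\infty$ and are uniform over configurations, sites and points of $\cP$.

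If site $i$ of $\sigma$ is updated, the new spin equals $k$ with probability proportional to $e^{nF(y+e_k/n)}$, where $y=L(\sigma)-e_{\sigma_i}/n$. So its law is $g^{(n)}(y):=\softmax(\nabla_nF(y))$, where
\[
(\nabla_nF(y))_k=n\big[F(y+e_k/n)-F(y)\big]=\int_0^1\partial_kF(y+se_k/n)\,ds .
\]
The first and second derivatives of $F$ are uniformly continuous on compact sets. Hence, for $x\in\cP$ and $\|y-x\|\le1/n$,
\begin{equation}\label{eq:approx}
g^{(n)}(y)=g(x)+o(1),\qquad Dg^{(n)}(y)=Dg(x)+o(1).
\end{equation}

Equal configurations stay equal under the coupling, so \eqref{eq:contract} is trivial for $\sigma=\tau$. Fix $\sigma\ne\tau$, and write $z=L(\sigma)$, $w=L(\tau)$ and $d=d(\sigma,\tau)$.

\subsection*{Step 1: the distance}
Define the continuous function
\[
\kappa(z,w)=\int_0^1\big\|Dg\big((1-s)z+sw\big)\big\|\,ds,\qquad\text{so that}\quad\kappa(z_*,z_*)=\lambda .
\]
Suppose site $i$ is chosen. The vectors $y=z-e_{\sigma_i}/n$ and $\tilde y=w-e_{\tau_i}/n$ differ by $\frac1n\sum_{m\ne i}(e_{\sigma_m}-e_{\tau_m})$, which has coordinate sum zero and norm at most $2d/n$. Integrating $Dg^{(n)}$ along the segment from $y$ to $\tilde y$ and using \eqref{eq:approx}, we find that the new spins differ with probability
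\[
\tfrac12\big\|g^{(n)}(y)-g^{(n)}(\tilde y)\big\|\le\big(\kappa(z,w)+o(1)\big)\frac dn .
\]
The old spins at the random site $i$ differ with probability $d/n$. The change in distance is $\Delta d=\mathbf 1\{\sigma'_i\ne\tau'_i\}-\mathbf 1\{\sigma_i\ne\tau_i\}$, so
\begin{equation}\label{eq:d}
\frac{\E\,\Delta d}{d}\le\frac{\kappa(z,w)-1+o(1)}n,\qquad \frac{\E|\Delta d|}{d}=O\Big(\frac1n\Big).
\end{equation}

\subsection*{Step 2: the weight}
Put $z'=L(\sigma')$ and $R_\sigma=\mu(z)/\mu(z')$. For $z_j>0$, the update replaces a spin $j$ by a spin $k$ with probability $z_jp_{jk}$, where
\[
p_{jk}=g^{(n)}_k(z-e_j/n)=g_k(z)+o(1).
\]
On this event $z'=z+(e_k-e_j)/n$. Since $\mu(z)=Z^{-1}e^{nF(z)}\,n!/\prod_l(nz_l)!$, we have
\begin{equation}\label{eq:ratio}
R_\sigma=\frac{z'_k}{z_j}\cdot\frac{p_{jj}}{p_{jk}} .
\end{equation}
The first factor is the ratio of the multinomial coefficients and the second is the ratio of the exponentials. Both equal $1$ if $j=k$. Summing over the possible moves $(j,k)$, and using uniform continuity of the square root, gives
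\[
\E\sqrt{R_\sigma}=\sum_{j,k}\sqrt{z_j\,p_{jj}\,z'_k\,p_{jk}}=\Big(\sum_k\sqrt{z_k\,g_k(z)}\Big)^2+o(1).
\]
Define $b(z)=1-\big(\sum_k\sqrt{z_kg_k(z)}\big)^2$, a continuous function on $\cP$. By Cauchy--Schwarz, $b(z)\ge0$, with equality only if $g(z)=z$, that is, only if $z=z_*$. Since $\log x\le2(\sqrt x-1)$, we obtain the first of the two bounds
\begin{equation}\label{eq:R}
\E\log R_\sigma\le-2b(z)+o(1),\qquad |\log R_\sigma|=O(\log n).
\end{equation}
The second follows from \eqref{eq:ratio}, because $z_j,z_k'\in[1/n,1]$ and the $p_{jk}$ are bounded away from $0$. The same bounds hold for the corresponding ratio $R_\tau$, with $w$ in place of $z$.

\subsection*{Step 3: the product}
For $K>0$, consider the continuous function
\[
\psi_K(z,w)=\kappa(z,w)-1-2K\big(b(z)+b(w)\big)\qquad\text{on }\cP\times\cP .
\]
At $(z_*,z_*)$ it equals $\lambda-1<-\alpha$. At every other point it decreases to $-\infty$ as $K\to\infty$. So the increasing open sets $\{\psi_K<-\alpha\}$ cover the compact set $\cP\times\cP$, and we can fix $K$, independent of $n$, with $\max\psi_K<-\alpha$.

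Let $\xi=\frac Kn\log(R_\sigma R_\tau)$, which is $O(n^{-1}\log n)$ by \eqref{eq:R}. Then
\[
\frac{\Phi(\sigma',\tau')}{\Phi(\sigma,\tau)}=\Big(1+\frac{\Delta d}d\Big)e^{\xi}
=1+\frac{\Delta d}d+\xi+O\Big(\xi^2+|\xi|\,\frac{|\Delta d|}d\Big).
\]
By \eqref{eq:d}, the error term has expectation $O(n^{-2}\log^2n)=o(1/n)$. So \eqref{eq:d} and \eqref{eq:R} give
\[
\frac{\E\,\Phi(\sigma',\tau')}{\Phi(\sigma,\tau)}\le1+\frac{\psi_K(z,w)+o(1)}n\le1-\frac\alpha n
\]
for all large $n$. This proves \eqref{eq:contract}.

Finally, $1\ge\mu(L(\sigma))\ge\pi(\sigma)\ge e^{-Mn}$ for every $\sigma$, where $M=\log q+\max_\cP F-\min_\cP F$. Hence $\mathbf 1\{\sigma\neq\tau\}\le\Phi(\sigma,\tau)\le Cn$ with $C=e^{2KM}$. Run the coupling $(X_t,Y_t)$ from $X_0=\sigma$ and $Y_0\sim\pi$. Then $Y_t\sim\pi$ for all $t$, and iterating \eqref{eq:contract} gives
\[
\|P^t(\sigma,\cdot)-\pi\|_{\TV}\le\mathbb P(X_t\ne Y_t)\le\E\,\Phi(X_t,Y_t)\le Cn\,e^{-\alpha t/n}.
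\]
This is \eqref{eq:tv}. It implies $\tmix(\epsilon)\le\lceil\frac n\alpha\log(Cn/\epsilon)\rceil$. The last assertion of the theorem follows because $\alpha<1-\lambda$ was arbitrary. \qed

\section{The Kovchegov--Otto theorem and its application}\label{sec:KO}

\begin{proof}[Proof of Theorem \ref{thm:KO}]
Since $x\log x$ has slope $-\infty$ at $0$ and $F$ is $C^1$, all coordinates of the minimizer $z_\beta$ are positive. The Lagrange condition then says that $\log(z_\beta)_k-\partial_kF(z_\beta)$ does not depend on $k$. That is, $g(z_\beta)=z_\beta$.

If $z\ne z_\beta$ were another fixed point, \eqref{eq:curve} would give
\[
\|z-z_\beta\|=\|g(z)-g(z_\beta)\|=\sum_k\Big|\int_{\gamma_z}\langle\nabla g_k(y),dy\rangle\Big|\le(1-\delta/2)\|z-z_\beta\|,
\]
which is impossible. Since $z_\beta$ lies in the relative interior of $\cP$, the limit superior in (b) equals $\|Dg(z_\beta)\|$. So Theorem~\ref{thm:main} applies with $z_*=z_\beta$.
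\end{proof}

The application in \cite{KO} also becomes shorter, since there are no curves to construct. The generalized Curie--Weiss--Potts model with real exponent $r\ge2$ has
\[
F(z)=\frac\beta r\sum_k|z_k|^r,\qquad g^\beta_k(z)=\Big(\sum_le^{\beta(z_l^{r-1}-z_k^{r-1})}\Big)^{-1}\quad(z\in\cP),
\]
where we now show the dependence of $g$ on $\beta$. This $F$ is $C^2$ for every $r\ge2$, although it is not $C^3$ at the boundary of $\cP$ when $2<r<3$. Following \cite{KO}, define
\[
\beta_s=\sup\big\{\beta\ge0:\ g_k^\beta(z)<z_k\text{ whenever }z\in\cP\text{ and }z_k>1/q\big\}.
\]

\begin{corollary}\label{cor:potts}
If $0<\beta<\beta_s$, then $\beta(r-1)q^{1-r}<1$ and, for every fixed $\epsilon\in(0,1)$,
\[
\tmix(\epsilon)\le(1+o(1))\,\frac{n\log n}{1-\beta(r-1)q^{1-r}} .
\]
\end{corollary}

\begin{proof}
Choose $\beta'>\beta$ in the set defining $\beta_s$. The uniform vector $u=(1/q,\dots,1/q)$ is a fixed point of both $g^\beta$ and $g^{\beta'}$. If $z\in\cP\setminus\{u\}$, let $z_k$ be a largest coordinate of $z$. Then $z_k>1/q$, and the formula for $g_k^\beta(z)$ shows that it is nondecreasing in $\beta$. So $g_k^\beta(z)\le g_k^{\beta'}(z)<z_k$, and $u$ is the only fixed point of $g^\beta$.

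Differentiation gives $Dg^\beta(u)v=\beta(r-1)q^{1-r}v$ whenever $\sum_kv_k=0$. Letting $s\downarrow0$ in
\[
\frac{g_1^{\beta'}\big(u+s(e_1-e_2)\big)-1/q}{s}<1
\]
therefore gives $\beta'(r-1)q^{1-r}\le1$. Hence $\lambda=\beta(r-1)q^{1-r}<1$, and Theorem~\ref{thm:main} applies.
\end{proof}

For $r=2$ and $q\ge3$, the true mixing time in this normalization is asymptotic to $\frac{n\log n}{2(1-\beta/q)}$ \cite[Theorem 1]{CDLLPS}. So in that case the bound is off by only a factor of two.

\end{document}
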